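\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cov}{cov}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\half}{\tfrac12}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{ON SCORED VERSIONS OF BERGSMA'S CORRELATION COEFFICIENT, THEIR
DECOMPOSITION AND THE SCORES THAT DETECT DEPENDENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergsma's covariance $\kappa$ and the Bergsma--Dassios sign covariance $\tau^*$
are nonnegative and vanish only under independence. Each is obtained by applying
a score function, the identity or the sign, to a contrast of the distances among
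four observations. We ask which scores have this property. Among scores of
sublinear growth they are exactly the nondecreasing variograms. Convex scores may
be added, so every power $\alpha\ge0$ is allowed. Nothing is assumed about the
distribution except that the defining expectation makes sense. For $\alpha>0$ the
associated correlation equals one iff the variables are linearly related. The
powers that work in all Euclidean spaces are exactly the odd integers, and a
power below one works in a geodesic space iff that space is a real tree. We also
prove that $\tau^*\ge4R$, with $R$ the Blum--Kiefer--Rosenblatt coefficient. The
constant $4$ is best possible; the previous bound had $8/3$.
\end{abstract}

\noindent{\it AMS subject classifications.} Primary 62H20; secondary 62G10.\\
{\it Keywords and phrases.} Distance covariance, sign covariance, independence,
variogram, positive kernel, real tree, ties.

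\tableofcontents

\section{Introduction}\label{sec1}

Bergsma (2006) defined a covariance $\kappa$ and a correlation $\rho^*$ for real
random variables $X$ and $Y$. His main theorem says that $0\le\rho^*\le1$, with
$\rho^*=0$ iff $X$ and $Y$ are independent and $\rho^*=1$ iff they are linearly
related. We extend this theorem to a large family of coefficients, which arise
from $\kappa$ as follows. For points of a metric space put
\[
 a(z_1,z_2,z_3,z_4)=\half\big[d(z_1,z_4)+d(z_2,z_3)-d(z_1,z_3)-d(z_2,z_4)\big].
\]
On the real line this is the length of the overlap of the segment from $z_1$ to
$z_2$ with the segment from $z_3$ to $z_4$, counted negatively if they point in
opposite directions. Let $(X_i,Y_i)$ be iid copies of $(X,Y)$, and write
$a_X=a(X_1,\dots,X_4)$ and $a_Y=a(Y_1,\dots,Y_4)$. For variables with finite means,
\[
 \kappa(X,Y)=\tfrac14E\,a_Xa_Y .
\]
Keeping only the signs gives the coefficient of Bergsma and Dassios (2014),
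\[
 \tau^*(X,Y)=E\sign(a_X)\sign(a_Y).
\]
Call any odd function $\phi:\bR\to\bR$ a \emph{score}. For two scores we define
\[
 \kappa_{\phi,\psi}(X,Y)=\tfrac14E\,\phi(a_X)\psi(a_Y).
\]
With the power scores $\phi_\alpha(t)=\sign(t)|t|^\alpha$, $\phi_\alpha(0)=0$, and
the shorthand $\kappa_\alpha=\kappa_{\phi_\alpha,\phi_\alpha}$, we have
$\kappa_1=\kappa$ and $\kappa_0=\tau^*/4$.

A score sets the weight given to four observations whose two middle values are
far apart. It cannot be chosen freely. Our main result, Theorem~\ref{main}, shows
that a pair of nonzero scores of sublinear growth gives a nonnegative covariance
iff, up to a common sign, both are nondecreasing variograms. The covariance then
vanishes only under independence. The same conclusion holds for convex scores
that are positive on $(0,\infty)$, and hence for $\kappa_\alpha$ over the whole
range $\alpha\ge0$.

The plan is as follows. Section~\ref{sec2} studies the four-point kernel
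$\phi\circ a$. Its key property is that, after symmetrization, it is conditionally
positive in two of its arguments whenever the other two are held fixed.

Section~\ref{sec3} contains the main theorem and its consequences for correlation
coefficients. The proof rests on a decomposition of $\kappa_{\phi,\psi}$ into two
averages of nonnegative terms.

Section~\ref{sec4} concerns the rank coefficient $\tau^*$. We find the best
constant in its comparison with the coefficient $R$ of Blum, Kiefer and
Rosenblatt (1961).

Section~\ref{sec5} determines which powers work in all Euclidean spaces, and in
which geodesic spaces a power below one works. It ends with the cases that we
have not settled.

We build on two lines of work. The first concerns $\kappa$, which is the
one-dimensional case of the distance covariance of Sz\'ekely, Rizzo and Bakirov
(2007); see also Feuerverger (1993). Lyons (2013) extended the characterization
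of independence to metric spaces of strong negative type, and Janson (2021) found
minimal moment conditions. One may replace the distance by a power of it or by
another negative definite function (B\"ottcher, Keller-Ressel and Schilling,
2018). This already weakens the moment conditions, and yields Hilbert--Schmidt
independence criteria in the sense of Gretton et al.\ (2005). Our scores act
after the contrast $a$ has been formed, so that theory does not apply directly.
Formally, $\kappa_{\phi,\psi}$ is a generalized symmetric covariance in the sense
of Shi et al.\ (2022).

The second line concerns $\tau^*$. Bergsma and Dassios (2014) proved that it
characterizes independence for discrete laws, absolutely continuous laws and
their mixtures, and conjectured this for all laws. Drton, Han and Shi (2020)
treated continuous marginals, using an identity that goes back to Yanagimoto
(1970). The conjecture was proved by Gr\"unewald and Huang (2026), with the bound
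$\tau^*\ge2R$, and by Bergsma and Dassios (2026), with $\tau^*\ge\frac83R$. Both
proofs use explicit sums of squares for finite tables. The first also covers the
sign score on finite trees, where it gives the Bandelt--Dress conjecture on
quartet distances, proved independently by Pachter (2026). For the sign score,
our symmetrized kernel and identity~\eqref{three} occur in Bergsma and Dassios
(2026), and expansion~\eqref{cutgap} occurs in both proofs. For concave scores on
the line, nonnegativity could also be deduced from the 2014 theorem by rounding
to a random grid. We know of no earlier classification of scores.

We use the following conventions. Random variables take values in separable
metric spaces. The law of $(X,Y)$ is $P$, its marginals are $\mu$ and $\nu$, and
\[
 \Pi=\mu\otimes\nu,\qquad T=P-\Pi .
\]
We say that $\kappa_{\phi,\psi}$ is \emph{defined} if the positive or the negative
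part of $\phi(a_X)\psi(a_Y)$ has finite expectation. A measure in place of an
argument of a kernel means integration over that argument. A \emph{contrast} is a
finite signed measure of total mass zero. A symmetric kernel $k$ is
\emph{positive} if $k(\xi,\xi)\ge0$ for all finitely supported signed measures
$\xi$, and \emph{conditionally positive} if this holds for finitely supported
contrasts.

A \emph{real tree} is a geodesic space in which any two points $x,y$ are joined
by a unique arc $[x,y]$. Equivalently, it is a geodesic space in which, for any
four points, the two largest of the \emph{pairing sums}
\[
 d(z_1,z_2)+d(z_3,z_4),\quad d(z_1,z_3)+d(z_2,z_4),\quad d(z_1,z_4)+d(z_2,z_3)
\]
are equal (Evans, 2008, Chapter~3). The real line is an example.

\section{Properties of the kernel functions}\label{sec2}

Section~\ref{sym} introduces the kernels and gives a necessary condition for
nonnegativity. Section~\ref{tree} evaluates the symmetrized kernel on a real
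tree, and Section~\ref{prod} recalls a fact about products of kernels.

We need two classes of scores. The class $\cV$ of \emph{nondecreasing variograms}
consists of the nondecreasing scores $\phi$ for which $-\phi(|x-y|)$ is
conditionally positive on $\bR$. The class $\cC$ consists of the scores that are
nonnegative and convex on $[0,\infty)$. We have $\phi_\alpha\in\cV$ for
$0\le\alpha\le2$ (Schoenberg, 1938), and $\phi_\alpha\in\cC$ for $\alpha\ge1$. By
P\'olya's criterion, $\cV$ contains every score that is nonnegative and concave
on $[0,\infty)$. For $\phi\in\cV$ the contrast $\delta_0-2\delta_t+\delta_{2t}$ gives
\begin{equation}\label{double}
 \phi(2t)\le4\phi(t)\qquad(t>0).
\end{equation}
Thus a nonzero member of $\cV$ is strictly positive on $(0,\infty)$.

\subsection{Key properties of $K_\phi$ and $S_\phi$}\label{sym}

Put $K_\phi=\phi\circ a$ and
\[
 S_\phi(s,t;x,y)=\half\big[K_\phi(s,x,t,y)+K_\phi(s,y,t,x)\big].
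\]
We call $s$ and $t$ the \emph{anchors}.

\begin{lemma}\label{symm}
The kernel $K_\phi$ changes sign when its first two or its last two arguments are
swapped, and is unchanged when these pairs are exchanged. The kernel $S_\phi$ is
symmetric in $s,t$, in $x,y$, and under exchange of these pairs, and
\begin{equation}\label{cyc}
 S_\phi(s,t;x,y)+S_\phi(s,x;t,y)+S_\phi(s,y;t,x)=0 .
\end{equation}
In a real tree, moreover,
\begin{equation}\label{bianchi}
 K_\phi(z_1,z_2,z_3,z_4)+K_\phi(z_1,z_3,z_4,z_2)+K_\phi(z_1,z_4,z_2,z_3)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The symmetries of $K_\phi$ are those of $a$, because $\phi$ is odd, and they imply
those of $S_\phi$. The six terms in~\eqref{cyc} cancel in pairs by antisymmetry in
the last two arguments. The three values of $a$ in~\eqref{bianchi} are half the
cyclic differences of the pairing sums. Two of these sums are equal, so the
values are $g,-g,0$ in some order.
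\end{proof}

The next lemma is the source of all our necessary conditions. For a finitely
supported nonnegative measure $\lambda$, let
$J_\lambda(x,y)=K_\phi(\lambda,x,\lambda,y)$.

\begin{lemma}\label{binary}
Let $X$ be finitely supported, and let $Y$ take two values $y_0,y_1$ at distance
$h$. With $P_i=P(X\in\cdot\,,Y=y_i)$,
\begin{equation}\label{twosample}
 \kappa_{\phi,\psi}(X,Y)=\psi(h)\,K_\phi(P_0,P_1,P_0,P_1).
\end{equation}
If $\psi(h)>0$ and $\kappa_{\phi,\psi}\ge0$ for all such laws, then every
$J_\lambda$ is a positive kernel.
\end{lemma}

\begin{proof}
We have $\psi(a_Y)=0$ unless $Y_1\ne Y_2$ and $Y_3\ne Y_4$. By antisymmetry the
four remaining cases contribute equally, which gives~\eqref{twosample}. Under the
further hypothesis, homogeneity gives
$K_\phi(\lambda_0,\lambda_1,\lambda_0,\lambda_1)\ge0$ for all finitely supported
nonnegative $\lambda_0,\lambda_1$. Take $\lambda_0=\lambda+\eps|\xi|$ and
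$\lambda_1=\lambda_0+\eps\xi$. By antisymmetry the left side is
$\eps^2J_{\lambda_0}(\xi,\xi)$. Divide by $\eps^2$ and let $\eps\downarrow0$.
\end{proof}

\subsection{The kernel $S_\phi$ on a real tree}\label{tree}

Write $(x|y)_s=\half[d(s,x)+d(s,y)-d(x,y)]$. In a real tree this is the length of
$[s,x]\cap[s,y]$. Let $\pi$ be the nearest-point projection onto $[s,t]$, and let
$b_{st}(x,y)$ be the distance between the segments $[x,y]$ and $[s,t]$.

\begin{lemma}\label{anchor}
In a real tree we have, for every score $\phi$,
\begin{align}
 S_\phi(s,t;x,y)&=\phi\big(b_{st}(x,y)\big)-\half\phi\big(d(\pi x,\pi y)\big),
 \label{Sform}\\
 b_{st}(x,y)&=\max\{0,\,(x|y)_s-(t|y)_s\}.\label{bform}
\end{align}
If $f$ is nonnegative and nondecreasing on $[0,\infty)$, then for each $u$ the
relation $f(b_{st}(x,y))>u$ is symmetric and transitive, and $f\circ b_{st}$ is a
positive kernel. For $\phi\in\cV$, the kernel $S_\phi(s,t;\cdot,\cdot)$ is
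conditionally positive for all anchors $s,t$.
\end{lemma}

\begin{proof}
If $\pi x=\pi y=p$, then $a(s,x,t,y)=a(s,y,t,x)=(x|y)_p=b_{st}(x,y)$. If
$\pi x\ne\pi y$, then $[x,y]$ contains $[\pi x,\pi y]$, so $b_{st}(x,y)=0$, and the
two values of $a$ are $0$ and $-d(\pi x,\pi y)$ in some order. This
proves~\eqref{Sform}. It also proves~\eqref{bform}, since
$a(s,y,t,x)=(x|y)_s-(t|y)_s$.

From $[x,z]\subset[x,y]\cup[y,z]$ we get
$b_{st}(x,z)\ge\min\{b_{st}(x,y),b_{st}(y,z)\}$, which gives transitivity. On a
finite set, the indicator of a symmetric transitive relation is a block diagonal
matrix whose nonzero blocks consist of ones. It is therefore positive, and so is
$f\circ b_{st}=\int_0^\infty1\{f\circ b_{st}>u\}\,du$. Finally, $[s,t]$ is isometric
to an interval, so for $\phi\in\cV$ the term $-\half\phi(d(\pi x,\pi y))$ is
conditionally positive.
\end{proof}

The following lemma will give the strict inequality under dependence. Fix $s$,
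and put
\[
 B_t(z)=\{x:b_{st}(x,z)>0\}=\{x:(x|z)_s>(t|z)_s\}.
\]

\begin{lemma}\label{determ}
Let $\mu$ be a probability measure on a separable real tree $M$, and let
$\xi\ll\mu$ be a contrast. Suppose $\mu(G)=1$ and $\xi(B_t(z))=0$ for all $t\in G$
and $z\in M$. Then $\xi=0$.
\end{lemma}

\begin{proof}
Fix $z$ and $r\ge0$, and put $f(x)=(x|z)_s$ and $B(z,r)=\{f>r\}$. We claim that
$\xi(B(z,r))=0$. If $G\subset B(z,r)$, then $\xi(B(z,r))=\xi(M)=0$. Otherwise choose
$t_n\in G\setminus B(z,r)$ such that $f(t_n)$ increases to the supremum of $f$ on
that set, taking a constant sequence if the supremum is attained. The sets
$B_{t_n}(z)=\{f>f(t_n)\}$ decrease to a set that contains $B(z,r)$ and has the same
intersection with $G$. The claim follows.

If $y\in B(z,r)$, then $B(z,r)=B(y,r)$. Hence any two of these sets are nested or
disjoint, and with $M$ and $\emptyset$ they form a $\pi$-system. They generate the
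Borel sets. Indeed, $d(s,x)=\sup_j(x|z_j)_s$ for a dense sequence $(z_j)$, and
$d(x,z)=d(s,x)+d(s,z)-2(x|z)_s$. Thus $\xi=0$.
\end{proof}

\subsection{Products of kernels}\label{prod}

The next fact is standard in the theory of kernel independence criteria.

\begin{lemma}\label{product}
Let $k$ and $l$ be bounded, measurable and conditionally positive. Then
\[
 \langle k,l\rangle_T:=\iint k(x,x')\,l(y,y')\,dT(x,y)\,dT(x',y')\ge0 .
\]
\end{lemma}

\begin{proof}
Both marginals of $T$ are zero. The integral is therefore unchanged if, for a
fixed point $o$, we replace $k(x,x')$ by the positive kernel
$k(\delta_x-\delta_o,\delta_{x'}-\delta_o)$, and likewise for $l$. By Schur's theorem
the product is then a positive kernel $N$. Write $dT=f\,dQ$ with $Q=(P+\Pi)/2$ and
$f$ bounded. For $Z_1,\dots,Z_n$ iid with law $Q$,
\[
 0\le E\sum_{i,j}f(Z_i)f(Z_j)N(Z_i,Z_j)=n(n-1)\langle k,l\rangle_T+O(n).
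\]
Let $n\to\infty$.
\end{proof}

\section{Properties of $\kappa_{\phi,\psi}$ and the associated correlations}\label{sec3}

The results are stated in Section~\ref{key}. The decomposition behind them is
derived in Section~\ref{decsec}, and the proofs are completed in
Section~\ref{proofs}.

\subsection{Key properties}\label{key}

We call a score \emph{sublinear} if $\liminf_{t\to\infty}|\phi(t)|/t=0$. Every
bounded score is sublinear.

\begin{theorem}\label{main}
Let $\phi$ and $\psi$ be nonzero scores.
\begin{enumerate}
\item Suppose $\phi,\psi\in\cV$, and let $X$ and $Y$ take values in separable real
trees. Whenever $\kappa_{\phi,\psi}(X,Y)$ is defined it is nonnegative, and it is
zero iff $X$ and $Y$ are independent.
\item For real $X$ and $Y$, the same holds for all $\phi,\psi\in\cV+\cC$ that are
strictly positive on $(0,\infty)$.
\item Conversely, suppose $\kappa_{\phi,\psi}\ge0$ for every finitely supported law
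on $\bR^2$. Then, after changing the sign of both scores if necessary, both are
nondecreasing, and each one that is sublinear belongs to $\cV$.
\end{enumerate}
\end{theorem}

Part~3 assumes no regularity of the scores. Combining the parts gives a complete
answer in two cases.

\begin{corollary}\label{class}
Let $\phi,\psi$ be nonzero scores that are nonnegative on $(0,\infty)$. If both are
sublinear, the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa_{\phi,\psi}\ge0$ for every finitely supported law on $\bR^2$;
\item[(b)] for every law on $\bR^2$ for which it is defined,
$\kappa_{\phi,\psi}\ge0$, with equality iff $X$ and $Y$ are independent;
\item[(c)] $\phi,\psi\in\cV$.
\end{enumerate}
For $\phi=\phi_\alpha$ and $\psi=\phi_\beta$ with $\alpha,\beta\in\bR$, each of (a)
and (b) is equivalent to $\alpha,\beta\ge0$.
\end{corollary}

The choice $\alpha=\beta=1$ is the characterization of independence by $\kappa$, and
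$\alpha=\beta=0$ is the Bergsma--Dassios conjecture. Other admissible scores, given
for $t>0$, are $\min(t,1)$, $1-e^{-t^2}$ and $\log(1+t^2)$. Monotonicity alone is
not enough: by~\eqref{double}, neither $1\{t>1\}$ nor $\min(t^3,1)$ is admissible.
The score $t^3$ is admissible and violates~\eqref{double}, so the growth condition
in Part~3 cannot be dropped.

The remaining assertions of Bergsma's theorem also extend. For nonconstant real
$X$ and $Y$ define
\[
 \rho^*_\phi(X,Y)=\frac{\kappa_{\phi,\phi}(X,Y)}
 {\sqrt{\kappa_{\phi,\phi}(X,X)\,\kappa_{\phi,\phi}(Y,Y)}}
\]
when the denominator is finite and nonzero, and write $\rho^*_\alpha$ if
$\phi=\phi_\alpha$. For a version that always exists, take $\chi(t)=t/(1+|t|)$,
which lies in $\cV$. As $\sigma$ increases from $0$ to $\infty$, the expectation
$E\chi(a_X/\sigma)^2$ decreases strictly and continuously from $P(a_X\ne0)>0$ to $0$.
Let $\sigma_X$ be the point where it equals $\half P(a_X\ne0)$, and put
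\[
 \rho^\circ(X,Y)=\rho^*_\chi(X/\sigma_X,\,Y/\sigma_Y).
\]

\begin{theorem}\label{corr}
Let $X$ and $Y$ be real and nonconstant, and let $\alpha>0$.
\begin{enumerate}
\item With $X_{i:4}$ the order statistics of $X_1,\dots,X_4$, we have
$\kappa_\alpha(X,X)=\frac16E(X_{3:4}-X_{2:4})^{2\alpha}$. This is finite if
$E|X|^\alpha<\infty$.
\item The coefficient $\rho^*_\alpha$ whenever it exists, and $\rho^\circ$ always,
lies in $[0,1]$. It is $0$ iff $X$ and $Y$ are independent, and $1$ iff they are
a.s.\ linearly related. It is invariant under invertible affine maps of either
variable, and equals the squared ordinary correlation if both are dichotomous.
\end{enumerate}
\end{theorem}

\subsection{Decomposition by anchors}\label{decsec}

For points $(s,s')$ and $(t,t')$ of the joint sample space let
\[
 I\big((s,s'),(t,t')\big)=
 \big\langle S_\phi(s,t;\cdot,\cdot),\,S_\psi(s',t';\cdot,\cdot)\big\rangle_T .
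\]

\begin{theorem}\label{decomp}
Let $X$ and $Y$ be bounded random elements of separable real trees, and let the
scores be measurable and locally bounded. Then
\[
 3\kappa_{\phi,\psi}(X,Y)=I(P,P)+2I(P,\Pi).
\]
If $\phi,\psi\in\cV$, then $I\ge0$ everywhere.
\end{theorem}

\begin{proof}
For boundedly supported finite signed measures $Q_i$ on the joint sample space, put
\[
 \Phi(Q_1,Q_2;Q_3,Q_4)=\int S_\phi(x_1,x_2;x_3,x_4)\,S_\psi(y_1,y_2;y_3,y_4)
 \prod_{i=1}^4dQ_i(x_i,y_i).
\]
This form is multilinear and has the symmetries of $S_\phi$ under swaps and under
exchange of pairs.

Let $r_1,r_2,r_3$ be the three terms of~\eqref{bianchi} at $X_1,\dots,X_4$, and let
$r_1',r_2',r_3'$ be their analogues for $\psi$ and $Y$. Write $c=\kappa_{\phi,\psi}$.
By exchangeability, $Er_ir_i'=4c$, and $Er_ir_j'$ is the same for all $i\ne j$.
By~\eqref{bianchi} this common value is $-2c$. Since
$S_\phi(X_1,X_3;X_2,X_4)=\half(r_1-r_3)$, we obtain
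\begin{equation}\label{three}
 \Phi(P,P;P,P)=3\kappa_{\phi,\psi}.
\end{equation}

Integrating~\eqref{cyc} gives
\[
 S_\phi(\mu,x;\mu,x')=-\half S_\phi(\mu,\mu;x,x'),\qquad S_\phi(\mu,\mu;\mu,x)=0,
\]
and likewise for $\psi$ and $\nu$. Since $\Pi$ is a product measure, $\Phi$ therefore
vanishes when three of its arguments are $\Pi$. With
\[
 A=\Phi(\Pi,\Pi;T,T),\qquad B=\Phi(\Pi,T;T,T),\qquad C=\Phi(T,T;T,T),
\]
we also have $\Phi(\Pi,T;\Pi,T)=A/4$. Substituting $P=\Pi+T$ now yields
\begin{align*}
 \Phi(P,P;P,P)&=2A+4(A/4)+4B+C,\\
 I(P,P)=\Phi(P,P;T,T)&=A+2B+C,\\
 I(P,\Pi)=\Phi(P,\Pi;T,T)&=A+B .
\end{align*}
The first line is the second plus twice the third. The last assertion follows
from Lemmas~\ref{anchor} and~\ref{product}.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{corr}}\label{proofs}

Two remarks apply in any metric spaces. First, under independence, swapping $Y_1$
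and $Y_2$ preserves the joint law and changes the sign of $\phi(a_X)\psi(a_Y)$. So
$\kappa_{\phi,\psi}=0$ if it is defined. Second, let $P_n$ be $P$ conditioned on the
product of two balls of radius $n$ with fixed centres, and define $\Pi_n$ and $T_n$
accordingly. These converge to $P$, $\Pi$ and $T$ in total variation. If
$\kappa_{\phi,\psi}$ is defined, monotone convergence of the positive and negative
parts gives
\begin{equation}\label{trunc}
 \kappa_{\phi,\psi}(P_n)\to\kappa_{\phi,\psi}(P).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1: Put $k_{st}=\min\{1,\phi\circ b_{st}\}$ and
$l_{s't'}=\min\{1,\psi\circ b_{s't'}\}$. By Lemma~\ref{anchor}, applied to
$\min\{1,\phi\}$ and to $(\phi-1)_+$, the kernel $k_{st}$ is positive and
$S_\phi(s,t;\cdot,\cdot)-k_{st}$ is conditionally positive. The same is true for
$\psi$. Theorem~\ref{decomp} and Lemma~\ref{product}, applied to $P_n$, give
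\[
 3\kappa_{\phi,\psi}(P_n)\ge
 2\iint\langle k_{st},l_{s't'}\rangle_{T_n}\,dP_n(s,s')\,d\Pi_n(t,t').
\]
The kernels on the right are bounded by one, so by~\eqref{trunc}
\begin{equation}\label{lower}
 3\kappa_{\phi,\psi}(P)\ge
 2\iint\langle k_{st},l_{s't'}\rangle_{T}\,dP(s,s')\,d\Pi(t,t')\ge0 .
\end{equation}

Suppose $\kappa_{\phi,\psi}(P)=0$. The integrand in~\eqref{lower} is nonnegative, so
we can fix $(s,s')$ such that it vanishes for $\Pi$-almost all $(t,t')$. Take such
a pair $(t,t')$ and any points $z,z'$. For $0<u,v<1$ put
\[
 C_u=\{x:k_{st}(x,z)>u\},\qquad C'_v=\{y:l_{s't'}(y,z')>v\}.
\]
The set $C_u$ is empty or a class of the relation $k_{st}>u$. Hence
$1\{k_{st}>u\}-1_{C_u}\otimes1_{C_u}$ is again the indicator of a symmetric
transitive relation, and so is positive. The same holds for $C_v'$. By
Lemma~\ref{product},
\[
 0=\int_0^1\!\!\int_0^1\big\langle1\{k_{st}>u\},1\{l_{s't'}>v\}\big\rangle_T\,du\,dv
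 \ge\int_0^1\!\!\int_0^1T(C_u\times C_v')^2\,du\,dv .
\]
Since $\phi$ is strictly positive on $(0,\infty)$, the set $C_u$ increases to
$B_t(z)$ as $u\downarrow0$. Similarly $C'_v$ increases to the set $B'_{t'}(z')$
defined in the second tree from $s'$. Therefore
\[
 T\big(B_t(z)\times B'_{t'}(z')\big)=0\qquad\text{for all }z,z'.
\]
For $\nu$-almost every $t'$ this holds for $\mu$-almost every $t$. For such $t'$ and
any $z'$, Lemma~\ref{determ} shows that the contrast
$T(\,\cdot\times B'_{t'}(z'))$ is zero. A second application, to the contrast
$T(F\times\cdot\,)$ for a Borel set $F$, gives $T=0$.

Part 2: All scores in $\cV$ and $\cC$ are nonnegative on $(0,\infty)$, so the
positive and negative parts of $\phi(a_X)\psi(a_Y)$ are additive in each score. If
a member of $\cV+\cC$ is strictly positive on $(0,\infty)$, then so is one of its two
summands. It thus suffices to consider scores that each lie in $\cV$ or $\cC$, and
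to prove the following assertion: whenever it is defined, $\kappa_{\phi,\psi}\ge0$,
with strict inequality under dependence if both scores are strictly positive on
$(0,\infty)$.

We show that the assertion for $(\id,\psi)$ implies it for $(\phi,\psi)$ with
$\phi\in\cC$. For $t\ge0$ write $\phi(t)=\int_{[0,\infty)}(t-r)_+\,m(dr)$, with $m$ a
nonnegative measure, and let
\[
 \omega_{w,r}(x,x')=1\{x\le w,\ x'>w+r\}-1\{x'\le w,\ x>w+r\}.
\]
The interpretation of $a$ as an overlap gives
\[
 K_\phi(x_1,\dots,x_4)=\iint\omega_{w,r}(x_1,x_2)\,\omega_{w,r}(x_3,x_4)\,dw\,m(dr),
\]
and the integrand, where nonzero, has the sign of $a(x_1,\dots,x_4)$. We may
therefore apply Tonelli's theorem to the positive and negative parts separately.
With $F_{w,r}=\{X\le w\}\cup\{X>w+r\}$, this gives
\[
 \kappa_{\phi,\psi}(X,Y)=\iint P(F_{w,r})^4\,
 \kappa_{\id,\psi}\big(1\{X>w\},Y\mid F_{w,r}\big)\,dw\,m(dr).
\]
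Here the covariance on the right refers to the conditional law, and the integrand
is zero if $P(F_{w,r})=0$. It is defined and nonnegative almost everywhere, so
$\kappa_{\phi,\psi}\ge0$.

Suppose both scores are strictly positive on $(0,\infty)$ and
$\kappa_{\phi,\psi}=0$. Then for almost all $(w,r)$ and all $y$,
\[
 P(X\le w,Y\le y)\,P(X>w+r)=P(X>w+r,Y\le y)\,P(X\le w).
\]
Strict positivity of $\phi$ means that $0$ is in the support of $m$. So this holds
for almost all $w$ along a sequence $r_n\to0$, and hence for $r=0$. By right
continuity it holds for $r=0$ and all $w$, which is independence.

Part~1 gives the assertion on $\cV\times\cV$, and $\id\in\cV$. By what we have just
shown it holds on $\cC\times\cV$, and by symmetry on $\cV\times\cC$. In particular
it holds for $(\id,\psi)$ with $\psi\in\cC$, and therefore on $\cC\times\cC$.

Part 3: For indicator variables $U,V$ and $h,h'>0$, formula~\eqref{twosample} gives
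\begin{equation}\label{2x2}
 \kappa_{\phi,\psi}(hU,h'V)=\phi(h)\psi(h')\cov(U,V)^2 .
\end{equation}
So, after a common change of sign, both scores are nonnegative on $(0,\infty)$. By
symmetry it is enough to treat $\phi$. Lemma~\ref{binary} shows that all $J_\lambda$
are positive. For $\lambda=\delta_0$ and $0<x<y$,
\[
 0\le J_\lambda(\delta_y-\delta_x,\delta_y-\delta_x)=\phi(y)-\phi(x),
\]
so $\phi$ is nondecreasing.

Now let $\xi$ be a finitely supported contrast on $[-r,r]$, with total variation
$\|\xi\|$, and let $\lambda=\delta_{-L}+\delta_L$ with $L>r$. By~\eqref{Sform}, for
$x,y\in[-r,r]$,
\[
 J_\lambda(x,y)=\phi\big(L+\min(x,y)\big)+\phi\big(L-\max(x,y)\big)-\phi(|x-y|).
\]
Each of the first two terms differs from the constant $\phi(L)$ by at most
$\phi(L+r)-\phi(L-r)$. Hence
\[
 \iint\phi(|x-y|)\,d\xi(x)\,d\xi(y)\le2\|\xi\|^2\big[\phi(L+r)-\phi(L-r)\big].
\]
If $\phi$ is sublinear, the infimum of the right side over $L>r$ is zero, since
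otherwise $\phi$ would grow at least linearly. Thus $\phi\in\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corr}]
Part 1: On the line, the three values of $a$ in~\eqref{bianchi} are $0$ and
$\pm(X_{3:4}-X_{2:4})$. The formula follows by exchangeability. For finiteness use
$|a_X|^{2\alpha}\le|X_1-X_2|^\alpha|X_3-X_4|^\alpha$.

Part 2: The bounds and the characterization of zero follow from Theorem~\ref{main}
and the Cauchy--Schwarz inequality. Invariance follows from $a_{bX+c}=|b|a_X$ and
$\sigma_{bX+c}=|b|\sigma_X$, and it gives the value one for linearly related
variables. The dichotomous case follows from~\eqref{2x2}.

If $\rho^*_\alpha=1$, then $a_X=c\,a_Y$ a.s.\ for some $c>0$. If $\rho^\circ=1$, then
$\chi(a_X/\sigma_X)=c'\chi(a_Y/\sigma_Y)$ a.s.\ for some $c'>0$. In that case
$P(a_X\ne0)=P(a_Y\ne0)$, so the definition of the scales forces $c'=1$, and again
$a_X=c\,a_Y$ a.s.\ for some $c>0$. By continuity, this equation holds for any four
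points in the support of $P$. Since $a(x,x',x,x')=|x-x'|$, we get $|x-x'|=c|y-y'|$
for all $(x,y)$ and $(x',y')$ in the support. An isometry between subsets of the
line is affine, so the support lies on a straight line.
\end{proof}

\section{Rank versions and the Blum--Kiefer--Rosenblatt coefficient}\label{sec4}

For real variables, the sign score makes $\kappa_0=\tau^*/4$ depend on the order of
the observations only. We compare it with
\[
 R=\iint\cov\big(1\{X\le x\},1\{Y\le y\}\big)^2\,d\mu(x)\,d\nu(y),
\]
which for continuous marginals is $\kappa$ evaluated at the grades. Let $R^\Sigma$ be
the sum of the four versions of this integral in which each $\le$ is either kept or
replaced by $<$. For continuous marginals it is known that $\tau^*\ge24R$, so the
best universal constant is governed by ties. Bergsma and Dassios (2026) proved
$\tau^*\ge\frac83R^\Sigma\ge\frac83R$, and left open whether $8/3$ is optimal.

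\begin{theorem}\label{sharp}
For all real $X$ and $Y$,
\[
 \tau^*(X,Y)\ \ge\ \int\big[\tau^*(1\{X<x\},Y)+\tau^*(1\{X\le x\},Y)\big]\,d\mu(x)
 \ \ge\ 4R^\Sigma\ \ge\ 4R .
\]
The first two inequalities are equalities for every $2\times2$ table, and
$\tau^*\ge cR$ fails for every $c>4$.
\end{theorem}

We first prove an inequality for three samples. For integers $z_i$, the identity
$\sign(t)=t-(t-1)_+$ on $\{0,1,2,\dots\}$ gives
\begin{equation}\label{cutgap}
 \sign a(z_1,\dots,z_4)=\sum_{k\in\mathbf Z}
 \big[\omega_{k,0}(z_1,z_2)\omega_{k,0}(z_3,z_4)
 -\omega_{k,1}(z_1,z_2)\omega_{k,1}(z_3,z_4)\big].
\end{equation}
For finitely supported signed measures on the integers, put
\[
 \Theta(\lambda,\xi)=K_{\sign}(\lambda,\xi,\lambda,\xi)
 =\sum_k\omega_{k,0}(\lambda,\xi)^2-\sum_k\omega_{k,1}(\lambda,\xi)^2 .
\]

\begin{lemma}\label{threesample}
Let $\nu$ be a finitely supported probability measure on the integers. Let
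$\lambda_1,\lambda_2$ be nonnegative measures with masses $u_1,u_2$, such that
$\lambda_1+\lambda_2\le\nu$. Then
\[
 \Theta(\lambda_1,\lambda_2)\le u_1\Theta(\nu,\lambda_2)+u_2\Theta(\nu,\lambda_1).
\]
\end{lemma}

\begin{proof}
We may assume $u_1,u_2>0$. Fix a contrast $\xi$. For a nonzero measure
$\lambda\ge0$, Lemma~\ref{anchor} gives
$\Theta(\lambda,\xi)=S_{\sign}(\lambda,\lambda;\xi,\xi)\ge0$. Also
$\omega_{k,0}(\lambda,\xi)=-\|\lambda\|\,\xi(-\infty,k]$, so
\[
 \frac{\Theta(\lambda,\xi)}{\|\lambda\|}
 =\|\lambda\|\sum_k\xi(-\infty,k]^2-\sum_k\frac{\omega_{k,1}(\lambda,\xi)^2}{\|\lambda\|}.
\]
This is superadditive in $\lambda$, because $(b+b')^2/(c+c')\le b^2/c+b'^2/c'$ for
$c,c'>0$. Being nonnegative, it is nondecreasing in $\lambda$.

Put $e_i=\lambda_i/u_i$ and $u=u_1+u_2$. Antisymmetry gives
$\Theta(\lambda_1+\lambda_2,e_2-e_1)=u^2\Theta(e_1,e_2)$. Hence
\[
 u\,\Theta(e_1,e_2)\le\Theta(\nu,e_2-e_1)
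 \le u\Big[\frac{\Theta(\nu,e_2-\nu)}{u_1}+\frac{\Theta(\nu,e_1-\nu)}{u_2}\Big].
\]
The first step is the monotonicity just proved. The second is the Cauchy--Schwarz
inequality for the nonnegative quadratic form $\Theta(\nu,\cdot)$ on contrasts.
Finally, use $\Theta(\nu,e_i-\nu)=\Theta(\nu,\lambda_i)/u_i^2$ and multiply by
$u_1^2u_2^2/u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Both sides of the first inequality are expectations of bounded measurable
functions of at most five observations. By the strong law for V-statistics, it
suffices to prove it for empirical laws. Since only order matters, we may take $X$
and $Y$ to be finitely supported on the integers.

Let $p_k=P(X=k)$ and $P_{\le k}=P(X\le k,Y\in\cdot\,)$, and define $P_{<k}$ and
$P_{>k}$ similarly. By~\eqref{twosample} and antisymmetry,
\[
 \theta_k:=\kappa_0(1\{X\le k\},Y)=\Theta(P_{\le k},P_{>k})
 =\Theta(\nu,P_{\le k})=\Theta(\nu,P_{>k}).
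\]
Apply~\eqref{cutgap} to $X$, and then Lemma~\ref{threesample}:
\begin{align*}
 \kappa_0(X,Y)&=\sum_k\theta_k-\sum_k\Theta(P_{<k},P_{>k})\\
 &\ge\sum_k\theta_k-\sum_k\big[P(X<k)\,\theta_k+P(X>k)\,\theta_{k-1}\big]
 =\sum_k(p_k+p_{k+1})\,\theta_k .
\end{align*}
The last sum equals $\sum_kp_k(\theta_{k-1}+\theta_k)$, which proves the first
inequality. For the second, apply the first to each term of the integrand with the
roles of the variables exchanged, and use~\eqref{2x2}.

For indicator variables, both $\tau^*$ and $4R^\Sigma$ equal $4\cov(X,Y)^2$, while
\[
 R=P(X=0)\,P(Y=0)\cov(X,Y)^2 .
\]
Taking $X=Y$ and $P(X=0)\uparrow1$ gives $\tau^*/R\to4$.
\end{proof}

\section{Power scores in other sample spaces}\label{sec5}

The coefficient $\kappa_1$ is nonnegative on all metric spaces of negative type
(Lyons, 2013). In contrast, Bergsma and Dassios (2014) gave an example in $\bR^8$
with $\tau^*<0$. We now explain this difference, first for geodesic spaces and
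then for Euclidean spaces.

\subsection{Geodesic spaces}

\begin{theorem}\label{geod}
Let $0\le\alpha<1$, and let $M$ be a geodesic space. Then $\kappa_\alpha(X,Y)\ge0$ for
all finitely supported $X$ in $M$ and all dichotomous $Y$ iff $M$ is a real tree.
\end{theorem}

In particular, every power below one already fails in the plane.

\begin{proof}
Sufficiency follows from Theorem~\ref{main}, applied to the subtree spanned by the
support. For necessity write $\phi=\phi_\alpha$. By Lemma~\ref{binary}, every
$J_\lambda$ is positive. Say that $p$ is \emph{between} $s$ and $t$ if
$d(s,p)+d(p,t)=d(s,t)$. We first prove that
\begin{equation}\label{cross}
 d(s,t)+d(x,y)>d(s,y)+d(x,t)
\end{equation}
implies that some point is both between $s$ and $t$ and between $x$ and $y$.

Suppose not. Let $\gamma:[0,\ell]\to M$ be a unit speed geodesic from $x$ to $y$, and
put $s_1=s$ and $s_2=t$. No point of $\gamma$ is between $s$ and $t$, so
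\begin{equation}\label{diag}
 a(s_i,\gamma(u),s_j,\gamma(u))>0\qquad\text{for all }i,j,u .
\end{equation}
For $u\le v$ we have $a(s_i,\gamma(u),s_j,\gamma(v))=f_j(u)-g_{ij}(v)$, where
\[
 f_j(u)=\half\big[u+d(\gamma(u),s_j)\big],\qquad
 g_{ij}(v)=\half\big[v-d(s_i,\gamma(v))+d(s_i,s_j)\big].
\]
These functions are nondecreasing and $1$-Lipschitz. Write $f=f_2$ and $g=g_{12}$.
Then $f>g$ by~\eqref{diag}, and $f(0)<g(\ell)$ by~\eqref{cross}. Every
$c\in(f(0),g(\ell))$ can therefore be written as $c=f(u)=g(v)$ with $0<u<v<\ell$. A
Lipschitz function maps the set where its derivative is zero or undefined to a
null set. So we can choose $c$ such that $f'(u)$ and $g'(v)$ exist and are strictly
positive.

Let $J=J_{\delta_s+\delta_t}$, and for small $\eps>0$ put
\[
 \xi=\delta_{\gamma(u+\eps)}-\delta_{\gamma(u)},\qquad
 \eta=\delta_{\gamma(v-\eps)}-\delta_{\gamma(v)} .
\]
The function $a$ is Lipschitz, and $\phi$ is locally Lipschitz away from zero.
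So~\eqref{diag} gives $J(\xi,\xi)=O(\eps)$ and $J(\eta,\eta)=O(\eps)$. Since $J$ is
positive, $|J(\xi,\eta)|=O(\eps)$.

On the other hand, $J(\xi,\eta)$ is the sum over $i,j$ of the terms
\[
 \phi(\Delta+A+B)-\phi(\Delta+A)-\phi(\Delta+B)+\phi(\Delta),
\]
where $\Delta=f_j(u)-g_{ij}(v)$, $A=f_j(u+\eps)-f_j(u)$ and
$B=g_{ij}(v)-g_{ij}(v-\eps)$. Note that $A,B\in[0,\eps]$. A term with $\Delta\ne0$ is
$O(\eps)$, and a term with $\Delta=0$ is at most zero by subadditivity. For
$(i,j)=(1,2)$ we have $\Delta=0$, and the term is $-(c_0+o(1))\eps^\alpha$ with
\[
 c_0=f'(u)^\alpha+g'(v)^\alpha-\big(f'(u)+g'(v)\big)^\alpha>0 .
\]
As $\alpha<1$, this is a contradiction.

Thus, under~\eqref{cross}, there is a point $p$ with
\[
 d(s,t)+d(x,y)=d(s,p)+d(t,p)+d(x,p)+d(y,p).
\]
The right side is an upper bound for all three pairing sums. So a pairing sum that
exceeds another one is largest, and the three sums are never all different.

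It remains to exclude $\sigma_1>\sigma_2=\sigma_3$, where
\[
 \sigma_1=d(s,t)+d(x,y),\quad\sigma_2=d(s,y)+d(x,t),\quad\sigma_3=d(s,x)+d(y,t).
\]
Move $x$ along a geodesic to $t$. Then $\sigma_2$ falls at unit rate and $\sigma_1$
falls no faster, so $\sigma_1>\sigma_2$ throughout. Since $\sigma_3$ always equals one
of them, continuity gives $\sigma_3=\sigma_2$ throughout. But at $x=t$ we have
$\sigma_3=\sigma_1$. Hence the two largest pairing sums are always equal, and $M$ is
a real tree.
\end{proof}

\subsection{Euclidean spaces}

\begin{theorem}\label{euclid}
Let $\alpha\ge0$. Then $\kappa_\alpha\ge0$ for all finitely supported laws on
$\bR^p\times\bR^q$, for all $p$ and $q$, iff $\alpha$ is an odd integer. In that case
$\kappa_\alpha(X,Y)$ is nonnegative for all random vectors for which it is defined,
and is zero iff they are independent.
\end{theorem}

\begin{proof}
For necessity, Theorem~\ref{geod} lets us assume $\alpha>0$. In $\bR\times\bR^n$ take
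$s=(-3,0)$, $t=(3,0)$, $x=(0,4u)$ and $y=(0,4v)$, with $u,v$ unit vectors. Put
$z=u\cdot v$ and $w=2\sqrt{2-2z}$. Then
\[
 J_{\delta_s+\delta_t}(x,y)=2\phi_\alpha(5-w)+2\phi_\alpha(2-w).
\]
By Lemma~\ref{binary}, this continuous function of $z$ is a positive kernel on
spheres of every dimension. Schoenberg (1942) proved that any such function is a
power series in $z$ with nonnegative, summable coefficients. It is therefore
analytic at $z=\half$, where $w=2$. The first term is analytic there, and $w$ is a
local analytic coordinate. So $\phi_\alpha$ is analytic at zero, which means that
$\alpha$ is an odd integer.

Conversely, let $\alpha$ be odd. On the half-spaces $H=\{x:\theta\cdot x\le w\}$,
$|\theta|=1$, let $dH$ be the multiple of $d\theta\,dw$ for which
\[
 |x-x'|=\int\omega_H(x,x')^2\,dH,\qquad\omega_H(x,x')=1_H(x)-1_H(x').
\]
Polarization gives $a(x_1,\dots,x_4)=\int\omega_H(x_1,x_2)\omega_H(x_3,x_4)\,dH$. For
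bounded $X$ and $Y$, Fubini's theorem then gives
\[
 4\kappa_\alpha=\int\Gamma^2\prod_{i=1}^\alpha dH_i\,dH_i',\qquad
 \Gamma=E\prod_{i=1}^\alpha\omega_{H_i}(X_1,X_2)\,\omega_{H_i'}(Y_1,Y_2).
\]
By~\eqref{trunc} and Fatou's lemma, the left side is at least the right side
whenever $\kappa_\alpha$ is defined.

If $X$ and $Y$ are dependent, then so are some linear projections of them. Hence
there are half-spaces $H,H'$ with $\cov(1_H(X),1_{H'}(Y))\ne0$. By right continuity we
can choose them so that their boundaries have probability zero. By dominated
convergence, $\Gamma$ is continuous at the point where all $H_i=H$ and all $H_i'=H'$.
Since $\omega_H^\alpha=\omega_H$, its value there is twice this covariance. So
$\Gamma\ne0$ on an open set, and $\kappa_\alpha>0$.
\end{proof}

\subsection{Discussion}

On the real line, Corollary~\ref{class} decides which scores give a measure of
dependence in the two cases of most statistical interest. Sublinear scores are
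those that reduce the influence of outlying observations, and power scores give
affine invariant correlations.

Two cases remain unsettled. For scores of at least linear growth, we have shown
that membership of $\cV+\cC$ is sufficient for nonnegativity and that monotonicity
is necessary, but we have no exact criterion. For a fixed Euclidean dimension of at
least two, we have not determined which powers $\alpha>1$ other than the odd integers
are admissible.

\end{document}
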